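# A Clock and at Most One Bit: Strategy Complexity of Limsup and Büchi Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiefer, Mayr, Shirmohammadi and Totzke proved that a step counter and one bit of public memory suffice for ε-optimal play in countable concurrent Büchi games. We strengthen this in two directions. First, the same resources suffice for expected limsup payoffs and countable conjunctions of Büchi objectives, even combined with transience on an arbitrary set of states. Second, the bit can be dropped in countable Markov decision processes with finitely many target states. This settles the remaining open case of a question of Hill from 1979. Finally, we determine exactly which ω-regular objectives admit a step counter plus finite memory in all finite concurrent games.

## 1 Introduction

**Background.** Two players, Max and Min, choose actions simultaneously and thereby drive a random walk on a countable set of states. Under the *Büchi objective*, Max wants the walk to visit a target set $T$ infinitely often. Optimal strategies need not exist, so one asks how much memory ε-optimal strategies need.

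For Markov decision processes (MDPs), where Min is absent, Hill [Hil79] showed that a step counter suffices if the state space is finite. He asked whether such *Markov strategies* suffice in general (see also [Hil99]). Kiefer, Mayr, Shirmohammadi and Totzke [KMST19, KMST26] gave a counterexample with an infinite target set, and showed that one additional bit is enough. Mayr and Munday [MM22] extended this upper bound to limsup threshold objectives in MDPs.

The closest work to ours is [KMST25]. It proves that a step counter plus one public bit suffices in concurrent Büchi games with finite Min action sets. The counter is unnecessary if Max must also visit every state only finitely often. In games the bit is needed even for a single target state. For countable MDPs with a single target state, or finitely many, [KMST25] leaves open whether the bit is needed.

**Our contribution.** Theorem 1 extends both upper bounds just quoted from [KMST25] to a much larger class of payoffs, with no extra memory. To our knowledge, the case of expected limsup payoffs is new even for finite games. We keep the ideas of *leaks* and *bridges* from [KMST25], but replace its sequence of modified games by a single submartingale.

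Theorem 2 solves the open problem: in countable MDPs with a finite target set, deterministic Markov strategies are uniformly ε-optimal. For a single target and a given initial distribution, this even holds on Borel state spaces.

Theorem 3 shows where the upper bounds end. In finite concurrent games, a step counter plus finite memory suffices for an ω-regular objective exactly if it has a deterministic parity automaton with priorities $\{1,2,3\}$.

## 2 Preliminaries

**Stochastic Games.** A game has a countable state set $S$. At state $s$, Max has a nonempty countable action set $A(s)$ and Min has a nonempty *finite* action set $B(s)$. Actions $a,b$ determine a distribution $p(s,a,b)$ of the next state, and $p$ extends linearly to mixed actions. A game is *turn-based* if at each state only one player's action matters. It is an *MDP* if Min never has a choice. For a distribution $\nu$ and a function $\varphi$ we write $\nu\varphi$ for the expectation of $\varphi$.

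**Strategies and Optimality.** A strategy maps histories of states and actions to mixed actions. For a measurable payoff $f$ with values in $[0,1]$, put
$$\mathrm{val}_f(s)=\sup_\sigma\inf_\pi \mathbb E_s^{\sigma,\pi}f .$$
This equals the upper value (see [KMST25, Section 2]), but we only use the formula above. A strategy $\sigma$ is *multiplicatively ε-optimal* from $s$ if $\inf_\pi\mathbb E_s^{\sigma,\pi}f\ge(1-\varepsilon)\mathrm{val}_f(s)$. It is *worthless* if this infimum is $0$. We identify events with their indicator functions.

**Objectives.** Let $s_0s_1\cdots$ be the states of a play. The event $\text{Büchi}(T)$ says that $s_n\in T$ for infinitely many $n$. The event $\mathrm{Tr}(U)$ says that each individual state of $U$ occurs only finitely often. A *parity* condition gives each state a priority and requires that the largest priority seen infinitely often be even.

**Strategy Classes.** A *memoryless* strategy uses only the current state. A *Markov* strategy also uses the number of steps taken. Either may be given a finite set of memory modes, updated after each step. With two modes we obtain *1-bit* and *1-bit Markov* strategies. Deterministic updates make the memory public. Our lower bound allows randomized updates that Min cannot observe.

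## 3 The Main Results

Given $U\subseteq S$ and rewards $r_1,r_2,\ldots:S\to[0,1]$, consider the payoff
$$f=\mathbf 1_{\mathrm{Tr}(U)}\cdot\inf_{j\ge1}\ \limsup_{n\to\infty}r_j(s_n).\tag{1}$$

**Theorem 1.** *For every game with payoff (1) and every $\varepsilon>0$, Max has a 1-bit Markov strategy with deterministic updates that is multiplicatively ε-optimal from every state and every initial counter value, when started in mode $0$. If $U=S$, the step counter is not needed. If the game is turn-based, the strategy can be chosen deterministic.*

The Büchi and transient Büchi theorems of [KMST25] are the cases $r_j=\mathbf 1_T$ with $U=\emptyset$ and $U=S$. Other instances are:

- the expected limsup of a bounded reward, after rescaling;
- countable conjunctions $\bigcap_j\text{Büchi}(T_j)$, which include the threshold objectives $\limsup_n r(s_n)\ge c$;
- parity conditions with priorities $\{1,2,3\}$ in finite games, where $U$ is the set of states of priority $3$ and $r_j$ indicates priority $2$.

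**Theorem 2.** *Let $\varepsilon>0$.*

*(a) In every countable MDP with finite target set $T$, some deterministic Markov strategy is multiplicatively ε-optimal for $\text{Büchi}(T)$ from every state and every initial counter value.*

*(b) In every MDP with standard Borel state and action spaces, for every state $g$ and initial distribution $\nu$, some deterministic Borel Markov strategy attains $\sup_\sigma\mathbb P_\nu^\sigma(\text{Büchi}(\{g\}))$ up to ε.*

Part (a) is sharp. It fails for infinite $T$ [KMST19]. Even for $|T|=1$, it fails in the presence of Min [KMST25], and the counter cannot be replaced by finite memory [KMST19].

For the last result, states carry letters, and Max wants the resulting word to lie in a language $L$.

**Theorem 3.** *Let $L$ be ω-regular.*

*(a) If $L$ is recognized by a deterministic parity automaton with $k$ states and priorities in $\{1,2,3\}$, then in every finite game Max has ε-optimal strategies using a step counter and $2k$ public modes.*

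*(b) If no deterministic parity automaton with these priorities recognizes $L$, then there is a finite game of value $1$ in which every strategy with a step counter and finite memory is worthless.*

| Setting | Objective | Sufficient | Not sufficient |
|---|---|---|---|
| Countable MDP | Büchi, finite $T$ | **Markov** | finite memory |
| Countable MDP | Büchi, any $T$ | 1-bit Markov | Markov; finite memory |
| Countable game | payoff (1) | **1-bit Markov** | Markov; finite memory |
| Finite game | priorities $\{1,2,3\}$ | **1-bit Markov** | Markov; finite memory |
| Finite game | priorities $\{0,1,2\}$ | | **Markov plus finite memory** |

*Table 1. Memory for ε-optimal strategies. New entries are in bold.*

## 4 Lower Bounds

We add a waiting action to the Simplified Bad Match of [KMST25]. The idea that delays make a step counter useless appears in [KMST22], for infinite games.

**Definition 4 (Delayed Bad Match).** The states are $d,e_0,e_1,e_2,l$. State $d$ has priority $0$, and $e_i$ has priority $i$ and leads back to $d$. State $l$ is a sink of priority $1$. From $d$ the play moves as follows, with Max choosing the row.

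| | $0$ | $1$ | wait |
|---|---|---|---|
| $0$ | $e_2$ | $e_1$ | $e_0$ |
| $1$ | $l$ | $e_2$ | $e_0$ |

A *round* starts at each visit to $d$. Min *tests* in a round if she does not wait.

**Proposition 5.** *State $d$ has value $1$, but every Max strategy with a step counter and finite memory is worthless.*

*Proof.* Let Max play $1$ with probability $\varepsilon2^{-i-1}$ while $e_2$ has been visited exactly $i$ times. Min can play $0$ at most once for each $i$, so $l$ is reached with probability at most $\varepsilon$. Suppose $l$ is not reached. If Min tests finitely often, Max wins with priority $0$. Otherwise $e_2$ almost surely occurs infinitely often. Hence the value is $1$.

Now fix a strategy with a step counter and a finite set $M$ of modes, and let $\delta>0$. Suppose round $t$ starts in mode $m$, and Min plays $b\in\{0,1\}$ and then waits until round $t'>t$. Let $P_{t,t'}(m,b)$ be the joint law of Max's action in round $t$ and his mode at the start of round $t'$. If the sink has been reached, we record $l$ instead of the mode.

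The kernels $P_{t,t'}$ lie in a compact set under the maximum of the total variation distances. By diagonalization there is an infinite $J\subseteq\mathbb N$ such that $P_t=\lim_{t'\in J}P_{t,t'}$ exists for all $t$ and $P=\lim_{t\in J}P_t$ exists. So we can successively choose $t_1<t_2<\cdots$ in $J$ such that $P_{t_i,t_{i+1}}$ is within $\delta2^{-i}$ of $P$.

Consider the limit process in which every test is governed by $P$. We defeat it as [KMST25] defeats finite memory. If Min chooses $b$ by a fair coin, we get a finite Markov chain on $M\cup\{l\}$. For some $K$, it enters a bottom component within $K$ tests with probability at least $1-\delta$, from any start. A bottom component other than $\{l\}$ is closed under both choices of $b$. In such a component Max never plays $1$, since the law of his action does not depend on $b$ and the pair $(1,0)$ leads to $l$.

Let Min test exactly in the rounds $t_i$, using a fair coin for the first $K$ tests and action $1$ afterwards. In the limit process, with probability at least $1-\delta$, either $l$ is reached or all later tests yield $e_1$. The real process can be coupled to agree with it at all tests with probability at least $1-\delta$. So Max wins with probability at most $2\delta$. ∎

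*Proof of Theorem 3.* For (a), apply Theorem 1 to the product of the game and the automaton.

For (b), we use the flower characterization of the parity index [Wag79, NW98, DSTZ24]. If $L$ has no automaton as in (a), then there are a word $w$ and nonempty words $u_0,u_1,u_2$ such that $wu_{i_1}u_{i_2}\cdots\in L$ exactly when $\limsup_n i_n$ is even. Replacing each $u_i$ by a power of $u_0u_i$, we may assume that the three words have the same first letter and the same length, at least $2$.

Modify the Delayed Bad Match as follows. Reach $d$ by a path spelling $w$, and label $d$ with the common first letter. Replace $e_i$ by a path spelling the rest of $u_i$, and replace $l$ by a lasso that continues the word with $u_1^\omega$. Then $L$ expresses the original parity condition. All rounds still have equal length, so the proof of Proposition 5 applies unchanged. ∎

## 5 Limsup Games

Fix a payoff $f$ as in (1). For $\varphi:S\to[0,1]$ define
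$$V\varphi(s)=\sup_\alpha\ \min_{b\in B(s)}p(s,\alpha,b)\varphi ,$$
where $\alpha$ ranges over Max's mixed actions. The operator $V$ is monotone and positively homogeneous. As $B(s)$ is finite, $V$ commutes with increasing pointwise limits.

For a *discount* $\lambda:S\to(0,1]$, let $D_n=\prod_{i<n}\lambda(s_i)$, $f_\lambda=D_\infty f$ and $w_\lambda=\mathrm{val}_{f_\lambda}$. Since $f$ is shift-invariant,
$$f_\lambda(s_0s_1\cdots)=D_n\,f_\lambda(s_ns_{n+1}\cdots).$$
Max may play any mixed action and then continue almost optimally. Hence $w_\lambda\ge\lambda\,Vw_\lambda$.

### 5.1 Key Technical Lemmas

The first lemma introduces a leak at one state of $U$. Its analysis of returns to that state adapts [KMST25, Section 5].

**Lemma 6.** *Let $u\in U$, $\lambda(u)=1$ and $\theta\in(0,1)$. There is $\gamma\in(0,1)$ such that the discount $\lambda'$ obtained by changing $\lambda(u)$ to $\gamma$ satisfies $\theta w_\lambda\le w_{\lambda'}\le w_\lambda$.*

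*Proof.* The upper bound is clear. Let $\tau_0=0$, and let $\tau_i$ be the $i$-th time $n\ge1$ with $s_n=u$, or $\infty$ if there is none. For $z\in[0,1]$, let $G_i=D_{\tau_i}z$ if $\tau_i<\infty$, and $G_i=f_\lambda$ otherwise. Let $\Phi_s(z)$ be the value of $G_1$ from $s$. Then
$$\Phi_s(\theta z)\ge\theta\,\Phi_s(z)\qquad\text{and}\qquad w_\lambda(s)\le\Phi_s(w_\lambda(u)).\tag{2}$$
The first inequality holds play by play. For the second, Min uses a near-best response for $G_1$ until $\tau_1$, and one for $f_\lambda$ afterwards.

Put $z=\theta w_\lambda(u)$. We look for $\gamma$ with $w_{\lambda'}(u)\ge z$, and may assume $z>0$.

We claim that $\Phi_u(z)>z$. Suppose not, and fix a Max strategy from $u$ and $\delta>0$. On $\{\tau_i<\infty\}$, $G_{i+1}$ equals $D_{\tau_i}$ times $G_1$ evaluated on the suffix from $\tau_i$. So Min can respond after each $\tau_i$ so that $\mathbb EG_{i+1}\le\mathbb EG_i+\delta2^{-i}$. Moreover $\liminf_iG_i\ge f_\lambda$, because $f$ vanishes if $u$ occurs infinitely often. Fatou's lemma gives $\mathbb Ef_\lambda\le z+2\delta$. Hence $w_\lambda(u)\le z$, a contradiction.

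We can therefore choose $\gamma<1$ and $\sigma$ with $\gamma\inf_\pi\mathbb E_u^{\sigma,\pi}G_1\ge z$. Let Max restart $\sigma$ at each visit to $u$, and define $G_i'$ like $G_i$ but with $\lambda'$. Then $\mathbb EG'_{i+1}\ge\mathbb EG_i'$ against every Min strategy. Also $G'_i\to f_{\lambda'}$ pointwise, since $G_i'\le\gamma^i$ when $\tau_i<\infty$. Bounded convergence yields $w_{\lambda'}(u)\ge z$.

From $s\ne u$, Max plays almost optimally for $G_1$ until $\tau_1$, and for $f_{\lambda'}$ afterwards. With (2), this gives $w_{\lambda'}(s)\ge\Phi_s(z)\ge\theta w_\lambda(s)$. ∎

The second lemma provides the bridges, in the form of finitely supported potentials. It rests on the relation between limsup games and stopping games due to Maitra and Sudderth [MS96, Chapter 7].

**Lemma 7.** *Consider any game with a discount $\lambda$ and a shift-invariant payoff $f$. Suppose $f\le\limsup_nq(s_n)$ for some $q:S\to[0,1]$. For every finite $I\subseteq S$ and $\kappa<1$, there is a finitely supported $\varphi$ such that $0\le\varphi\le w_\lambda$, $\varphi\ge\kappa w_\lambda$ on $I$, and*
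$$\varphi(s)>q(s)\ \Longrightarrow\ \lambda(s)V\varphi(s)>\varphi(s).$$

*Proof.* Write $w=w_\lambda$, and choose finite sets $Q_n\uparrow S$. The map
$$\varphi\mapsto\mathbf 1_{Q_n}\cdot\max\big\{\min(q,w),\ (1-\tfrac1n)\lambda V\varphi\big\}$$
is monotone on the functions $0\le\varphi\le w$. Its least fixed point $\varphi_n$ is finitely supported and satisfies the displayed implication. The $\varphi_n$ increase to a limit $\varphi_\infty$ with $\varphi_\infty\ge\min(q,w)$ and $\varphi_\infty\ge\lambda V\varphi_\infty$. It suffices to prove $\varphi_\infty\ge w$, since then $\varphi_n$ works for large $n$.

Fix a Max strategy and $\delta>0$. Let $\tau$ be the first time with $q(s_\tau)>\varphi_\infty(s_\tau)$. Before $\tau$, Min picks the action that minimizes the expected next value of $\varphi_\infty$. Then $D_{n\wedge\tau}\varphi_\infty(s_{n\wedge\tau})$ is a bounded supermartingale. Let $Y$ be its limit.

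If $\tau=\infty$, then $f_\lambda\le D_\infty\limsup_nq(s_n)\le Y$. If $\tau<\infty$, then $w(s_\tau)\le\varphi_\infty(s_\tau)$. In that case Min switches to a $\delta$-best response, which bounds the conditional expectation of $f_\lambda$ by $Y+\delta$. Thus $\mathbb Ef_\lambda\le\varphi_\infty(s_0)+\delta$. ∎

### 5.2 Proof of Theorem 1

Assume $\varepsilon<1$. We construct a 1-bit strategy in a game on a state space $X$, with an initial discount $\lambda_0$ and a *cell* $C_u\subseteq X$ for each $u\in U$.

- If $U=S$, let $X=S$, $\lambda_0=1$ and $C_u=\{u\}$.
- Otherwise, let $X=S\times\mathbb N$, where the second component counts steps. Let $\lambda_0(s,n)=(1-\varepsilon)^{2^{-n-1}}$ and $C_u=\{u\}\times\mathbb N$. Rewards and $f$ depend only on the first component.

In both cases $w_0:=w_{\lambda_0}\ge(1-\varepsilon)\mathrm{val}_f$, and $f$ vanishes on every play that visits some element of $X$ infinitely often. Lemma 6 lets us multiply the discount by a constant $\gamma_u<1$ on a new cell $C_u$, at an arbitrarily small multiplicative loss. In the second case we apply that lemma in the original game, as $\lambda_0$ only contributes the factor $(1-\varepsilon)^{2^{-n}}$ to the value of $(s,n)$.

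**The potentials.** Enumerate $X$, and fix a sequence $j(1),j(2),\ldots$ that contains every positive integer infinitely often. Put $\kappa_0=1-\varepsilon$, and let $I_1$ consist of the first element of $X$. For $k=1,2,\ldots$ do the following.

1. Let $\theta_k=\max_{i<k}\kappa_i^{2^{i-k}}$. Introduce leaks on the finitely many untreated cells that meet $I_k$. This gives a discount $\lambda_k$ with $\lambda_k<1$ on $I_k$, whose value $w_k$ satisfies $\theta_kw_{k-1}\le w_k\le w_{k-1}$.
2. Choose $\kappa_k\in(0,1)$ with $\kappa_k^4\ge\lambda_k$ on $I_k$.
3. Apply Lemma 7 with $\lambda_k$, $I_k$, $\kappa_k$ and $q=r_{j(k)}\mathbf 1_{X\setminus I_k}$. Multiply the resulting function by $\kappa_k$ and call it $\varphi_k$.
4. Let $I_{k+1}$ consist of $I_k$, the support of $\varphi_k$, and the first $k+1$ elements of $X$.

Let $W=\lim_kw_k$. Since $\prod_{i>k}\theta_i\ge\kappa_k$, we have $\kappa_kw_k\le W\le w_k$. In particular,
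$$\varphi_k\le W\qquad\text{and}\qquad W\ge(1-\varepsilon)^2\,\mathrm{val}_f.\tag{3}$$

If $x\in I_k$ and $W(x)>0$, then $\varphi_k(x)\ge\kappa_k^2w_k(x)\ge\sqrt{\lambda_k(x)}\,W(x)$, while $q(x)=0$. Lemma 7 therefore gives
$$\sqrt{\lambda_k(x)}\;V\varphi_k(x)>W(x).\tag{4}$$
If $x\notin I_k$ and $\varphi_k(x)>r_{j(k)}(x)$, it gives
$$\sqrt{\lambda_k(x)}\;V\varphi_k(x)>\varphi_k(x).\tag{5}$$

**The strategy.** As in [KMST22, KMST25], the bit distinguishes two consecutive finite regions. Let $\ell(x)$ be the least $k$ with $x\in I_k$. A *configuration* is a pair $(x,k)$ of one of two kinds.

- *Mode 0:* $k=\ell(x)$. Put $\psi(x,k)=W(x)$.
- *Mode 1:* $x\notin I_k$ and $\varphi_k(x)>r_{j(k)}(x)$. Put $\psi(x,k)=\varphi_k(x)$.

In mode 1 we have $x\in I_{k+1}$, so $k=\ell(x)-1$. Thus the state and one bit determine the configuration. By (4) and (5), each configuration has a mixed action $\alpha$ and a number $c(x,k)>\lambda_k(x)^{-1/2}\ge1$ with
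$$\min_b\,p(x,\alpha,b)\varphi_k\ \ge\ c(x,k)\,\psi(x,k).$$
In a turn-based game $\alpha$ can be pure, because (4) and (5) are strict.

Max starts in mode 0 and always plays this $\alpha$. When the play moves from $(x,k)$ to a state $y$, the next configuration is $(y,k)$ if that is a mode-1 configuration. Otherwise it is $(y,\ell(y))$.

**The analysis.** Fix a Min strategy, and let $(x_n,k_n)$ be the successive configurations. Put $Z_0=W(x_0)$ and $Z_{n+1}=\varphi_{k_n}(x_{n+1})$. By (3) and the update rule, $Z_n\le\psi(x_n,k_n)$. Hence, with $\mathcal F_n$ denoting the history,
$$\mathbb E[Z_{n+1}\mid\mathcal F_n]\ge c(x_n,k_n)\,Z_n .$$
So $Z_n$ is a submartingale in $[0,1]$. Its limit satisfies $\mathbb EZ_\infty\ge W(x_0)$, and $\sum_n(c(x_n,k_n)-1)Z_n$ has expectation at most $1$. Almost surely on $\{Z_\infty>0\}$, therefore,
$$\sum_n\big(c(x_n,k_n)-1\big)<\infty.\tag{6}$$
We show that $f\ge Z_\infty$ on such plays.

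By (6), each configuration occurs finitely often. Only finitely many configurations have a given index, so $k_n\to\infty$. For $u\in U$ and all large $k$, we have $c(x,k)\ge\gamma_u^{-1/2}$ whenever $x\in C_u$. Thus (6) also implies $\mathrm{Tr}(U)$.

For large $n$ we have $Z_{n+1}>0$, so $x_{n+1}\in I_{k_n+1}$ and $k_{n+1}\le k_n+1$. Hence for every large $k$ there is a time $n$ with $k_n=k$ and $k_{n+1}=k+1$. At that time $x_{n+1}\notin I_k$, yet $(x_{n+1},k)$ is not a mode-1 configuration. Consequently
$$r_{j(k)}(x_{n+1})\ge\varphi_k(x_{n+1})=Z_{n+1}.$$
These times tend to infinity with $k$, and every $j$ equals $j(k)$ for infinitely many $k$. So $\limsup_nr_j(x_n)\ge Z_\infty$ for all $j$.

It follows that $\mathbb Ef\ge W(x_0)\ge(1-\varepsilon)^2\mathrm{val}_f(x_0)$. Since ε was arbitrary, the theorem follows. ∎

## 6 Büchi MDPs with Finitely Many Targets

A Markov strategy cannot tell whether the target was visited recently. While it waits for slow runs to reach the target, fast runs may pass through it many times and take a risk on every pass. We first overcome this for a single target.

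### 6.1 Key Technical Lemmas

In this subsection the MDP may have standard Borel state and action spaces and a Borel transition kernel. All sets and strategies are Borel. Fix a state $g$, and let
$$\tau_0=\inf\{n\ge0:s_n=g\},\qquad \tau=\inf\{n\ge1:s_n=g\},\qquad R(\nu)=\sup_\sigma\mathbb P_\nu^\sigma(\tau_0<\infty).$$
Call $g$ *renewable* if $\sup_\sigma\mathbb P_g^\sigma(\tau<\infty)=1$. If $g$ is not renewable, then the probability of $k$ visits decays geometrically in $k$. In that case $\text{Büchi}(\{g\})$ has probability $0$ under every strategy.

We use a theorem of Blackwell [Bla65]: for bounded discounted rewards and a given initial distribution, deterministic memoryless strategies approach the optimal expected reward. Since $\mathbb E\beta^{\tau_0}\uparrow\mathbb P(\tau_0<\infty)$ as $\beta\uparrow1$, such strategies also approach $R(\nu)$. Starting from a fresh copy of $g$ shows that they approach the optimal return probability as well.

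**Lemma 8.** *Let $g$ be renewable. For every distribution $\nu$ and $\eta>0$, there are a deterministic memoryless strategy $\rho$ and $N\ge1$ such that*
$$\mathbb P_\nu^\rho\big(g\text{ is visited at some time}<N\text{ and at some time}\ge N\big)\ \ge\ R(\nu)-3\eta .$$

The idea is as follows. Suppose an excursion from $g$ fails to return with a tiny probability $e$. Waiting until the tail of its return time drops to $\sqrt e$ allows about $1/\sqrt e$ excursions, so the total risk is about $\sqrt e$. This wait is long enough for the states that excursions visit with non-negligible probability. On the other states we may use a different strategy without disturbing the excursions.

*Proof.* Assume $\eta<1$. Choose a deterministic memoryless $\sigma$ and $N_0$ with $\mathbb P_\nu^\sigma(\tau_0\le N_0)\ge R(\nu)-\eta$. Choose deterministic memoryless strategies $\sigma_j$ with $\mathbb P_g^{\sigma_j}(\tau=\infty)\to0$. For $K\subseteq S\setminus\{g\}$ put
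$$\mu(K)=\sum_{n\le N_0}\mathbb P_\nu^\sigma(s_n\in K),\qquad h_j(K)=\mathbb P_g^{\sigma_j}(K\text{ is visited before }\tau).$$
Then $\mu$ is a finite measure, and each $h_j$ is subadditive.

*Step 1: a maximal negligible region.* We use an exhaustion argument, as for the Lebesgue decomposition. Let
$$a=\lim_{\delta\downarrow0}\ \limsup_{j\to\infty}\ \sup\{\mu(K):h_j(K)\le\delta\}.$$
After passing to a subsequence, there are sets $K_j\subseteq S\setminus\{g\}$ with $h_j(K_j)\to0$ and $\mu(K_j)\to a$. If $h_j(L_j)\to0$, then $h_j(K_j\cup L_j)\to0$, and so $\limsup_j\mu(K_j\cup L_j)\le a$. Hence, for any sets $L_j\subseteq S\setminus\{g\}$,
$$h_j(L_j)\to0\quad\Longrightarrow\quad\mu(L_j\setminus K_j)\to0.\tag{7}$$

Let $\rho_j$ play $\sigma$ on $K_j$ and $\sigma_j$ elsewhere. Runs under $\rho_j$ and $\sigma_j$ agree until they enter $K_j$. Therefore
$$e_j:=\mathbb P_g^{\rho_j}(\tau=\infty)\le\mathbb P_g^{\sigma_j}(\tau=\infty)+h_j(K_j)\to0 .$$

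*Step 2: the waiting time.* Put $\delta_j=\sqrt{e_j}+1/j$, and take $j$ so large that $\delta_j<1$. As $e_j<\delta_j$, there is a least integer $N_j$ with $\mathbb P_g^{\rho_j}(\tau>N_j)\le\delta_j$. Then $N_j\ge1$, and by minimality
$$\mathbb P_g^{\rho_j}(\tau\ge N_j)>\delta_j.\tag{8}$$
Let $N=N_0+N_j+1$.

*Step 3: $g$ is reached in time.* Consider the set of slow states
$$L_j=\{s:\mathbb P_s^{\rho_j}(\tau_0>N_j)>\eta\}.$$
An excursion from $g$ that enters $L_j$ has $\tau>N_j$ with conditional probability above $\eta$. So under $\rho_j$ an excursion enters $L_j$ with probability at most $\delta_j/\eta$. Hence $h_j(L_j)\le h_j(K_j)+\delta_j/\eta\to0$, and (7) applies.

Let $\zeta$ be the first time the run is outside $K_j$. From $\nu$, the pair $(\zeta,s_\zeta)$ has the same law under $\sigma$ and $\rho_j$. Also $\zeta\le\tau_0$, since $g\notin K_j$. Therefore
$$\mathbb P_\nu^{\rho_j}(\zeta\le N_0,\ s_\zeta\notin L_j)\ge R(\nu)-\eta-\mu(L_j\setminus K_j).$$
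By the strong Markov property and the definition of $L_j$,
$$\mathbb P_\nu^{\rho_j}(\tau_0<N)\ge R(\nu)-2\eta-\mu(L_j\setminus K_j).\tag{9}$$

*Step 4: the accumulated risk is small.* Consider any window of $N_j$ consecutive times. By (8), each visit to $g$ in the window is the last one in it with conditional probability above $\delta_j$. So the expected number of visits before time $N$ is at most $N_0+1+1/\delta_j$.

Each visit is the last of the whole run with conditional probability $e_j$. Thus the probability that a last visit occurs before $N$ is at most
$$e_j\,(N_0+1+1/\delta_j)\le e_j(N_0+1)+\sqrt{e_j}\ \longrightarrow\ 0 .$$
Subtracting this from (9) proves the lemma with $\rho=\rho_j$ for large $j$. ∎

### 6.2 Proof of Theorem 2

*Proof of part (b).* We may assume that $g$ is renewable. Put $\nu_0=\nu$. Given $\nu_k$, apply Lemma 8 with total error $\varepsilon2^{-k-1}$, and play the resulting $\rho$ for $N$ steps. Let $\nu_{k+1}$ be the distribution reached. Continuing with $\rho$ shows that $R(\nu_{k+1})\ge R(\nu_k)-\varepsilon2^{-k-1}$.

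These phases form a deterministic Markov strategy. Each phase contains a visit to $g$ with probability at least $R(\nu)-\varepsilon$. By the reverse Fatou lemma, infinitely many phases do so with at least that probability. Finally, $R(\nu)$ is an upper bound on the Büchi value. ∎

For part (a), the MDP is countable and $T$ is finite and nonempty. Let $v$ be the value of $\text{Büchi}(T)$. It satisfies $v(s)=\sup_ap(s,a)v$, so $v(s_n)$ is a supermartingale under every strategy.

A *block* of length $N\ge1$ is a deterministic Markov strategy for the times $0,\ldots,N-1$. It is *η-safe* if, started in any state $s$ at any time $n<N$, it achieves $\mathbb E\,v(s_N)\ge(1-\eta)v(s)$. Safe blocks of length $1$ exist for every $\eta>0$. The next lemma is a finite-horizon variant of an idea of Ornstein [Orn69].

**Lemma 9.** *Let $\rho$ be a block of length $N$ with $\mathbb E_\nu^\rho v(s_N)\ge\nu v-\delta$, and let $\eta\in(0,1)$. There is an η-safe block $\rho'$ of length $N$ such that, for every event $E$ determined by $s_0,\ldots,s_N$,*
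$$\mathbb P_\nu^{\rho'}(E)\ \ge\ \mathbb E_\nu^\rho[\mathbf 1_E\,v(s_N)]-2\delta/\eta .$$

*Proof.* Choose $\theta<1$ with $(1-\eta/2)\theta^N\ge1-\eta$, and put $c_n=(1-\eta/2)\theta^{N-n}$. Let $H_n(s)$ and $H'_n(s)$ be the expectations of $v(s_N)$ under $\rho$ and $\rho'$ from state $s$ at time $n$.

Define $\rho'$ backwards in time. Keep the action $\rho_n(s)$ if $p(s,\rho_n(s))H'_{n+1}\ge c_nv(s)$. Otherwise call $(s,n)$ *changed*, and use an action $a$ with $p(s,a)v\ge\theta v(s)$. Backward induction gives $H_n'\ge c_nv$ and $H'_n\ge H_n$. Thus $\rho'$ is η-safe, and $H_n(s)<(1-\eta/2)v(s)$ at every changed point.

Let $\xi$ be the first time a changed point is met, or $N$ if there is none. Under $\rho$, the process $H_n(s_n)$ is a martingale and $H_n\le v$. Hence
$$\nu v-\delta\le\mathbb EH_\xi(s_\xi)\le\nu v-\tfrac\eta2\,\mathbb E[v(s_\xi);\,\xi<N].$$
It follows that $\mathbb E[v(s_N);\,\xi<N]\le2\delta/\eta$. Both blocks give the same probabilities to histories with $\xi=N$, which proves the claim. ∎

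**Lemma 10.** *For every finite measure $\nu$ and $\eta\in(0,1)$, some η-safe block visits $T$ before its end with $\nu$-weighted probability at least $\nu v/(2|T|)$.*

*Proof.* We may assume that $\nu$ is a distribution and $c:=\nu v>0$. Choose $\delta>0$ with $2\delta+8\delta/\eta\le c/4$. For $g\in T$, let $v_g$ be the value of $\text{Büchi}(\{g\})$. Put $Y_g=\{s:v_g(s)\ge1-\delta\}$ and $Y=\bigcup_gY_g$.

Take a strategy that wins from $\nu$ with probability above $c-\delta$. As $T$ is finite, every winning play visits some $g\in T$ infinitely often. By Lévy's zero-one law, $v_g(s_n)\to1$ almost surely on $\text{Büchi}(\{g\})$. Hence $\mathbb P(s_n\in Y)>c-\delta$ for some $n\ge1$. By finite-horizon dynamic programming, a block of length $n$ achieves this too.

That block has $\mathbb E[v(s_n);\,s_n\in Y]\ge c-2\delta$. Lemma 9 turns it into an $(\eta/2)$-safe block with $\mathbb P(s_n\in Y)\ge3c/4$. Choose $g$ with $\mathbb P(s_n\in Y_g)\ge3c/(4|T|)$, and let $\nu'$ be the law of $s_n$ conditioned on this event.

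Since $Y_g\neq\emptyset$, the state $g$ is renewable. Repeated return attempts with summable errors show that $v(g)=1$. So $v(s)$ is at least the probability of reaching $g$ from $s$ under any strategy. Moreover, $R(\nu')\ge1-\delta$.

Lemma 8 now gives a block of length $N$ with
$$\mathbb E_{\nu'}[v(s_N);\ g\text{ is visited before }N]\ge1-2\delta .$$
Lemma 9 turns it into an $(\eta/2)$-safe block that visits $g$ from $\nu'$ with probability at least $3/4$. The concatenation of the two safe blocks is η-safe. It visits $T$ with probability at least $9c/(16|T|)$. ∎

*Proof of part (a).* Choose $\eta_k\in(0,1)$ with $\prod_k(1-\eta_k)\ge1-\varepsilon$. List the triples $(s,m,n)\in S\times\mathbb N^2$ with $m\le n$ so that each occurs infinitely often. We concatenate blocks, where block $k$ is $\eta_k$-safe and starts at time $t_k$.

Suppose the $k$-th triple is $(s,m,n)$. If $t_k<n$, take any $\eta_k$-safe block. Otherwise, start the strategy built so far in state $s$ at time $m$, and set
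$$\nu_k(x)=\mathbb P\big(s_{t_k}=x\text{ and }T\text{ is not visited at any time in }[n,t_k)\big).$$
Take the block that Lemma 10 provides for $\nu_k$ and $\eta_k$.

Now fix $(s,m,n)$, and consider the indices $k$ assigned to it with $t_k\ge n$. The first visit to $T$ at a time $\ge n$ falls in block $k$ with probability at least $\nu_kv/(2|T|)$. These events are disjoint, so $\nu_kv\to0$ along these indices. Safety gives
$$(1-\varepsilon)v(s)\le\mathbb E\,v(s_{t_k})\le\mathbb P(T\text{ is visited at some time}\ge n)+\nu_kv .$$
Letting $k\to\infty$ and then $n\to\infty$ yields $\mathbb P(\text{Büchi}(T))\ge(1-\varepsilon)v(s)$. ∎

## 7 Strategy Complexity for Minimizer

Finite games are determined [Mar98], so Theorem 3 also applies to Min with the complement of $L$. Complementation shifts all priorities by one. Thus a step counter plus finite memory suffices for Min in all finite games exactly if $L$ has a deterministic parity automaton with priorities in $\{0,1,2\}$.

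In countable games, Theorem 1 has no counterpart for Min. A step counter plus finite memory already fails for her against Büchi objectives [KMST25, Section 7]. The same example shows that $\mathrm{Tr}(U)$ in (1) cannot be replaced by the requirement that an infinite set $U$ as a whole be visited finitely often.
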